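\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\DeclareMathOperator*{\einf}{einf}
\DeclareMathOperator*{\esup}{esup}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\cutoff}{cutoff}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\GL}[1]{\Gamma^{(L)}\langle #1\rangle}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cn}[1]{\textup{(#1)}}
\newcommand{\capu}{\ensuremath{(\mathrm{cap}_{\le})}}
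\newcommand{\capl}{\ensuremath{(\mathrm{cap}_{\ge})}}

\title{\bf A characterization of elliptic Harnack inequalities for mixed local and nonlocal $p$-energy forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For mixed local and nonlocal $p$-energy forms on volume doubling spaces, $1<p<\infty$, we derive the weak elliptic Harnack inequality from the Poincar\'e inequality, a capacity upper bound and an averaged tail bound on the jump measure. Neither the cutoff Sobolev inequality nor reverse volume doubling is assumed. We then find a condition on the jump measure which, under reverse volume doubling, is necessary and sufficient for the strong elliptic Harnack inequality. Given the tail bound and two-sided capacity bounds, this characterizes both Harnack inequalities. Examples show that the tail bound cannot be omitted. As an application, the orthotropic fractional $p$-Laplacian of order $s$ on $\mathbb R^n$ satisfies the Harnack inequality exactly when $sp>n-1$.
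\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the elliptic Harnack inequality for $p$-energy forms having both a local and a nonlocal part. Moser \cite{Mos} proved it for uniformly elliptic operators in divergence form. For the fractional $p$-Laplacian \cite{DKP14}, and for its sum with the $p$-Laplacian \cite{GK}, it holds in a weak and in a strong form, each with a tail term. For general jump measures the two forms differ. If jumps occur only along the coordinate axes, the weak inequality holds \cite{CK}, while the strong one can fail \cite{BC}. For symmetric stable L\'evy processes, Bogdan and Sztonyk \cite{BS} showed that the Harnack inequality is equivalent to a \emph{relative Kato condition} on the L\'evy measure.

On metric measure spaces, Harnack inequalities were obtained from the Poincar\'e inequality \cn{PI} and variants of the cutoff Sobolev inequality \cn{CS} in \cite{GHL} for strongly local Dirichlet forms, and in \cite{CKW,HY} for Dirichlet forms with jumps. Chen and Yu \cite{CY} introduced mixed local and nonlocal $p$-energy forms. Under volume doubling \cn{VD} and reverse volume doubling \cn{RVD} they proved
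\begin{equation}\label{e.CY}
\cn{CS}+\cn{PI}+\cn{TJ}\Longrightarrow\cn{wEH},\qquad
\cn{CS}+\cn{PI}+\cn{TJ}+\cn{UJS}\Longrightarrow\cn{sEH}.
\end{equation}
Here \cn{wEH} and \cn{sEH} are the weak and strong Harnack inequalities, \cn{TJ} is a pointwise tail bound, and \cn{UJS} is the upper jumping smoothness of a jump density.

Since then, Eriksson-Bique \cite{EB} has shown that for strongly local $p$-energies, \cn{CS} follows from \cn{VD}, \cn{PI} and the capacity upper bound \capu. Murugan \cite{Mur} proved the analogue for pure jump Dirichlet forms with two-sided stable-like kernel bounds. Yang \cite[Section 2]{Y1} notes an extension to nonlocal $p$-energies whose kernels satisfy a pointwise regularity condition. In the opposite direction, Yang \cite{Y2} deduced \cn{PI} from the Harnack inequality and capacity bounds for strongly local $p$-energies, under additional geometric and analytic hypotheses.

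We treat both directions for mixed forms whose jump measure $j$ may be singular. Let $W$ be the scale function and put
\[
\Theta(x,r):=\frac{m(B(x,r))}{W(x,r)}.
\]
The \emph{averaged tail condition} and the \emph{averaged jumping smoothness} require that, for some $\eps,C>0$ and $A\ge2$, all $x\in M$ and all small $r$,
\begin{align}
\frac{j(B(x,s)\times B(x,r)^c)}{\Theta(x,s)}&\le C\Big(\frac sr\Big)^{\eps},&&0<2s\le r,\tag{ATJ}\\
\frac{j(B(x,s)\times E)}{\Theta(x,s)}&\le C\Big(\frac sr\Big)^{\eps}\,\frac{j(B(x,r)\times E)}{\Theta(x,r)},&&0<s\le r,\ E\subset B(x,Ar)^c\text{ Borel}.\tag{AJS}
\end{align}
The other conditions, and the word ``small'', are defined in Section \ref{s.pre}.

\begin{theorem}\label{t.main}
Let $(M,d,m)$ be complete and satisfy \cn{VD}, and let $(\E,\F)$ be a mixed local and nonlocal $p$-energy form on it. Then
\begin{align}
\cn{PI}+\capu+\cn{ATJ}&\Longrightarrow\cn{wEH}+\cn{CS},\label{e.weak}\\
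\cn{PI}+\capu+\cn{AJS}&\Longrightarrow\cn{sEH}.\label{e.strong}
\end{align}
\end{theorem}

The second main result reverses these implications. We write \capl{} for the capacity lower bound, and \cn{EHI} for the Harnack inequality for harmonic functions that are non-negative on all of $M$.

\begin{theorem}\label{t.char}
In the setting of Theorem \ref{t.main}, assume \cn{ATJ} and \capu. Then
\begin{align}
\cn{RVD}+\cn{PI}&\iff\cn{wEH}+\capl,\label{e.c1}\\
\cn{RVD}+\cn{PI}+\cn{AJS}&\iff\cn{sEH}+\capl\iff\cn{EHI}+\capl.\label{e.c2}
\end{align}
\end{theorem}

In particular, under the hypotheses that give \cn{wEH} in \cite{CY}, the strong Harnack inequality holds if and only if \cn{AJS} does.

\begin{remark}
We compare these theorems with earlier work.
\begin{enumerate}
\item[(a)] Theorem \ref{t.main} contains \eqref{e.CY}, by Lemma \ref{l.rel} and \cite[Lemma 4.7]{CY}. Condition \cn{RVD} is dropped, \cn{CS} becomes a conclusion, \cn{TJ} and \cn{UJS} are weakened, and \eqref{e.strong} has no separate tail hypothesis.
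\item[(b)] Unlike in \cite{Mur,Y1}, no jump density is needed to obtain \cn{CS}, and a local part is allowed.
\item[(c)] Condition \cn{AJS} plays the role of the relative Kato condition of \cite{BS}, without linearity, translation invariance or homogeneity.
\item[(d)] For $j=0$, \eqref{e.c2} needs none of the chain, annular connectivity, semicontinuity and spectral hypotheses of \cite{Y2}. On the other hand, \cite{Y2} assumes the capacity lower bound for one arbitrary ratio of radii, whereas our proof uses the ratio $4/\delta$, with $\delta$ from the Harnack inequality.
\item[(e)] Both \eqref{e.weak} and Theorem \ref{t.char} become false if \cn{ATJ} is deleted (Section \ref{ss.tail}). We do not claim that \cn{wEH} implies \cn{ATJ}, and we do not optimize the exponent in \cn{wEH}.
\end{enumerate}
\end{remark}

\begin{corollary}\label{c.axes}
Let $n\ge2$, $0<s<1$ and $1<p<\infty$. The form
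\[
\E(u)=\sum_{i=1}^n\int_{\mathbb R^n}\int_{\mathbb R}\frac{|u(x+te_i)-u(x)|^p}{|t|^{1+sp}}\dd t\dd x
\]
satisfies \cn{sEH} if $sp>n-1$, and fails \cn{EHI} if $sp\le n-1$.
\end{corollary}

For $p=2$, this threshold for \cn{EHI} follows from \cite{BS}.

Section \ref{s.pre} fixes the setting. Section \ref{s.func} proves a Sobolev inequality for measures of Morrey type. We use it in place of kernel bounds in a version of Eriksson-Bique's Whitney blending. Theorem \ref{t.main} is proved in Sections \ref{s.weak} and \ref{s.strong}, and Theorem \ref{t.char} in Section \ref{s.conv}. Section \ref{s.ex} contains the examples, and Appendix \ref{s.app} some elementary inequalities. From \cite{CY} the proofs use only the basic calculus of mixed forms.

\begin{notation}
Balls are open and come with a center and a radius, and $aB(x,r):=B(x,ar)$. We write $u_B=\fint_Bu\dd m$ and $\Phi(t)=|t|^{p-2}t$. The relation $X\lesssim Y$ means $X\le CY$, where $C$ depends only on $p$ and the constants in the hypotheses, and $X\asymp Y$ means $X\lesssim Y\lesssim X$.
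\end{notation}

\section{Preliminaries}\label{s.pre}

Throughout, $(M,d)$ is complete and $m$ is a Radon measure satisfying \cn{VD}, that is, $0<m(2B)\le Cm(B)<\infty$ for all balls $B$. Bounded closed sets are then compact.

\subsection{Mixed local and nonlocal \texorpdfstring{$p$}{p}-energy forms}

We fix a form $(\E,\F)$ as in \cite[Definition 2.3]{CY}. It is a closed, regular, strongly subadditive $p$-energy form with
\[
\E(u)=\E^{(L)}(u)+\int|u(x)-u(y)|^p\dd j(x,y).
\]
Here $j$ is a symmetric Radon measure off the diagonal, and $\E^{(L)}$ is strongly local, Markovian and satisfies the $p$-Clarkson inequality. Put $\F'=\F+\mathbb R$. Elements of $\F'$ are always taken quasi-continuous. For open $U$, let $\F(U)$ consist of the $u\in\F$ that vanish quasi-everywhere (q.e.) off $U$. We use the following facts; see \cite[Section 2.1 and Appendix A]{CY} and \cite[Proposition 4.8]{KS}.
\begin{enumerate}
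\item[(P1)] $\F$ is uniformly convex, hence reflexive, and $\F(U)$ is closed. A convergent sequence in $\F$ has a q.e.\ convergent subsequence. Inequalities between elements of $\F'$ that hold a.e.\ on an open set hold q.e.\ there. The measure $m$, the local energy measures $\GL u$ and the marginals of $j$ charge no exceptional set.
\item[(P2)] $\F'$ is stable under Lipschitz maps, and $\F\cap L^\infty$ is an algebra. An element of $\F'$ vanishing off a bounded set lies in $\F$, because either $m(M)=\infty$, or $M$ is compact and $1\in\F$.
\item[(P3)] For each Borel set $F$, $\GL{\cdot}(F)^{1/p}$ is a seminorm vanishing on functions that are constant q.e.\ on $F$ (locality). The signed measures $\GL{u;v}=\frac1p\frac{\mathrm d}{\mathrm dt}\GL{u+tv}|_{t=0}$ obey the chain rule, the Leibniz rule and H\"older's inequality.
\end{enumerate}
In \cite{CY}, locality and the two rules are stated for bounded functions. The truncations of $u\in\F$ converge weakly to $u$ and have no larger norm, so they converge in norm. This extends locality to $\F'$. The two rules then extend by restriction to sets on which the functions involved are bounded.

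A function $u\in\F'$ is \emph{superharmonic} in $U$ if
\[
\E(u;v)=\GL{u;v}(M)+\int\Phi(u(x)-u(y))(v(x)-v(y))\dd j\ge0\quad\text{for all }0\le v\in\F(U).
\]
It is \emph{subharmonic} if $-u$ is superharmonic, and \emph{harmonic} if it is both. For open $U$ we set
\[
\Gamma_U\langle u\rangle(F):=\GL u(F)+\int_{F\times U}|u(x)-u(y)|^p\dd j,\qquad \E_U(u):=\Gamma_U\langle u\rangle(U).
\]
If the sets $U_i\subset U$ have overlap at most $N$, then $\sum_i\E_{U_i}(u)\le N\E_U(u)$.

\subsection{List of conditions}

Fix $\overline R\in(0,\operatorname{diam}M]$. A radius, or a ball with that radius, is \emph{small} if the radius is less than $\sigma\overline R$. Here $\sigma\in(0,1)$ is a structural constant, which we may decrease finitely many times. The scale function $W(x,r)$ is increasing in $r$, and there are $0<\beta_1\le\beta_2$ with
\[
(r/s)^{\beta_1}\lesssim W(x,r)/W(z,s)\lesssim(r/s)^{\beta_2}\qquad(0<s\le r,\ d(x,z)\le r).
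\]
In the same range, \cn{VD} gives $m(B(x,r))\lesssim(r/s)^{d_2}m(B(z,s))$ for some $d_2>0$. Hence
\begin{equation}\label{e.Theta}
(s/r)^{d_2}\Theta(x,r)\lesssim\Theta(z,s)\lesssim(r/s)^{\beta_2}\Theta(x,r).
\end{equation}
We write $W(B)$ and $\Theta(B)$ when $B=B(x,r)$. For open $G\subset U$, let $\cutoff(G,U)$ be the set of $\phi\in\F(U)$ with $0\le\phi\le1$ and $\phi=1$ on $G$. Let $\Capa(G,U)$ be the infimum of $\E$ over this set. By truncation, $\Capa(G,U)\le\E(\phi)$ whenever $\phi\in\F(U)$ and $\phi\ge1$ on $G$.

\begin{definition}
Each condition below asserts the existence of positive constants for which the stated estimate holds.
\begin{itemize}
\item \cn{RVD}: $m(B(x,r))\ge c(r/s)^{d_1}m(B(x,s))$ for $0<s\le r<\overline R$.
\item \cn{PI}: $\int_B|u-u_B|^p\dd m\le CW(B)\E_{\kappa B}(u)$ for $u\in\F'$ and balls of radius less than $\overline R/\kappa$, where $\kappa\ge1$. By density it suffices to test $u\in\F\cap C_c(M)$.
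\item \capu: $\Capa(B,2B)\le C\Theta(B)$ for small balls.
\item \capl: for each $A\ge2$, $\Capa(B,AB)\ge c_A\Theta(B)$ for balls of radius less than $\sigma_A\overline R$.
\item \cn{CS}: if $R+2r<\overline R$ and $\Omega=B(x_0,R+2r)$, some $\phi\in\cutoff(B(x_0,R),B(x_0,R+r))$ satisfies
\[
\int_\Omega|u|^p\dd\Gamma_\Omega\langle\phi\rangle\le C\E_\Omega(u)+\sup_{x\in\Omega}\frac C{W(x,r)}\int_\Omega|u|^p\dd m\quad\text{for all }u\in\F'\cap L^\infty.
\]
\item \cn{TJ}: $\dd j=J(x,\mathrm dy)\dd m(x)$ and $J(x,B(x,r)^c)\le C/W(x,r)$.
\item \cn{UJS}: $\dd j=J(x,y)\dd m\dd m$, and $J(x,y)\le C\fint_{B(x,r)}J(z,y)\dd m(z)$ for small $r$ and a.e.\ $(x,y)$ with $d(x,y)\ge2r$.
\end{itemize}
\end{definition}

Let $T_{U,V}(v)^{p-1}$ be the least $t$ such that $\int_{F\times V^c}|v(y)|^{p-1}\dd j\le t\,m(F)$ for all Borel $F\subset U$, and $\infty$ if there is no such $t$. When $j$ has a kernel, this is the tail used in \cite{CY}.

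\begin{definition}
Condition \cn{wEH} holds if there are $q,\delta\in(0,1)$ and $C$ such that, for every small ball $B_R=B(x_0,R)$, every $r\le\delta R$ and every $u\in\F'$ that is non-negative and superharmonic in $B_R$,
\[
\Big(\fint_{B_r}u^q\dd m\Big)^{1/q}\le C\Big(\einf_{B_r}u+W(B_r)^{\frac1{p-1}}T_{\frac12B_R,B_R}(u_-)\Big).
\]
Condition \cn{sEH} is the same statement for harmonic $u$, with $\esup_{B_r}u$ on the left. Condition \cn{EHI} is \cn{sEH} restricted to $u\ge0$ on $M$, for which the tail vanishes.
\end{definition}

\begin{lemma}\label{l.rel}
The following implications hold.
\begin{enumerate}
\item[(1)] $\cn{TJ}\Rightarrow\cn{ATJ}$ and $\cn{UJS}\Rightarrow\cn{AJS}$.
\item[(2)] $\cn{AJS}+\capu\Rightarrow\cn{ATJ}$.
\item[(3)] $\cn{RVD}+\cn{PI}\Rightarrow\capl$ and $\cn{ATJ}+\capl\Rightarrow\cn{RVD}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $2s\le r$. Under \cn{TJ}, $j(B(x,s)\times B(x,r)^c)\lesssim m(B(x,s))/W(x,r)$, which gives \cn{ATJ} with $\eps=\beta_1$. Under \cn{UJS}, $J(z,y)\lesssim\fint_{B(x,r)}J(\cdot,y)\dd m$ for a.e.\ $z\in B(x,s)$ and $y\notin B(x,2r)$. Integration gives \cn{AJS} with $\eps=\beta_1$. The range $r/2<s\le r$ follows from \eqref{e.Theta}.

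(2) For small $B$ we have $j(B\times(2B)^c)\le\Capa(B,2B)\lesssim\Theta(B)$. This settles $s>r/A$. For $s\le r/A$, combine it with \cn{AJS} at radius $r/A$ and $E=B(x,r)^c$.

(3) By \cn{RVD} there is $A'$ with $m(A'B)\ge2m(AB)$ for all sufficiently small $B$. If $\phi\in\cutoff(B,AB)$, then $\phi_{A'B}\le\frac12$, so \cn{PI} gives $m(B)\lesssim W(A'B)\E(\phi)$.

For the second implication, suppose that $K\ge2$ and that $KB$ is small and equals $B$ as a set. Then $\Capa(B,2B)=2j(B\times(KB)^c)\lesssim K^{-\eps}\Theta(B)$, contradicting \capl{} if $K$ is large. So for small $r$ there is $y$ with $2r\le d(x,y)<2Kr$. By \cn{VD}, $m(B(x,3Kr))\ge m(B(x,r))+m(B(y,r))\ge(1+c)m(B(x,r))$. Iteration gives \cn{RVD}.
\end{proof}

From now on we decrease the exponent in \cn{ATJ} and \cn{AJS} so that $\eps\le\beta_1$.

\section{Functional inequalities}\label{s.func}

In Sections \ref{s.func}--\ref{s.strong} we assume \cn{PI}, \capu{} and \cn{ATJ}, and we put $\Lambda=2\kappa+1$.

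\subsection{Sobolev inequality for measures of Morrey type}

Call a Borel measure \emph{admissible} if it charges no exceptional set. For a ball $B$ of radius $r$, define
\[
\|\mu\|_B:=\sup_{z\in B,\ 0<s\le r}\Big(\frac rs\Big)^\eps\frac{\mu(B(z,s))}{\Theta(z,s)},\qquad
[v]_B:=\sup_{\mu}\Big(\frac1{\Theta(B)}\int_B|v|^p\dd\mu\Big)^{1/p},
\]
where the second supremum is over admissible $\mu$ with $\|\mu\|_B\le1$. We have $\mu(B)\le\|\mu\|_B\Theta(B)$, and $\|\mu\|_{B'}\le\|\mu\|_B$ if $B'\subset B$ has no larger radius. Also $\|m\|_B\lesssim W(B)$, so $\fint_B|v|^p\dd m\lesssim[v]_B^p$.

For Borel $f\ge0$ and $\rho>0$, define the admissible measures
\[
\mu^f_\rho(F):=\int_{\{x\in F,\ d(x,y)\ge\rho\}}f(y)\dd j(x,y),\qquad\nu_\rho:=\mu_\rho^1 .
\]
For a small ball $B$ of radius $r$,
\begin{equation}\label{e.nu}
\|\nu_\rho\|_B\lesssim(r/\rho)^{\beta_2}\qquad(0<\rho\le r).
\end{equation}
Indeed, if $s\le\rho/4$, then $\nu_\rho(B(z,s))\le j(B(z,s)\times B(z,\rho/2)^c)\lesssim(s/\rho)^\eps\Theta(z,s)$. If $s>\rho/4$, a cover by balls of radius $\rho/4$ with bounded overlap gives $\nu_\rho(B(z,s))\lesssim(s/\rho)^{\beta_2}\Theta(z,s)$.

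The next lemma is a trace inequality of Adams type, proved by the usual telescoping argument (cf.\ \cite{HK}). A similar decay condition appears in Anttila's cutoff energy inequality; see \cite[Section 1.2]{EB}.

\begin{lemma}\label{l.trace}
Let $p_*=p(1+\frac\eps{2d_2})$. For small $B$, admissible $\mu$, $u\in\F'$ and $t\in\{p,p_*\}$,
\[
\frac1{\Theta(B)}\int_B|u-u_B|^t\dd\mu\lesssim\|\mu\|_B\Big(\frac{\E_{\Lambda B}(u)}{\Theta(B)}\Big)^{t/p}.
\]
In particular, $[u-u_B]_B^p\lesssim\E_{\Lambda B}(u)/\Theta(B)$, and
\begin{equation}\label{e.trace}
\frac1{\Theta(B)}\int_B|u|^t\dd\mu\lesssim\|\mu\|_B\Big(\frac{\E_{\Lambda B}(u)}{\Theta(B)}+\fint_B|u|^p\dd m\Big)^{t/p}.
\end{equation}
\end{lemma}

\begin{proof}
By regularity, (P1) and Fatou's lemma, we may assume that $u$ is continuous. For $k\ge0$, let $B_{k,i}$ be the balls of radius $2^{-k}r$ centered at a maximal $2^{-k}r$-separated subset of $B$. Put
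\[
g_k:=\sum_i\one_{B_{k,i}}\big(\E_{2\kappa B_{k,i}}(u)/\Theta(B_{k,i})\big)^{1/p}.
\]
Given $x\in B$, choose $B_{k,i_k}\ni x$. Then $B\subset2B_{0,i_0}$, $B_{k+1,i_{k+1}}\subset2B_{k,i_k}$ and $u_{B_{k,i_k}}\to u(x)$. So \cn{PI} gives $|u(x)-u_B|\lesssim\sum_kg_k(x)$. By bounded overlap and \eqref{e.Theta},
\begin{align*}
\int g_k^t\dd\mu&\lesssim\|\mu\|_B2^{-k\eps}\sum_i\Theta(B_{k,i})^{1-t/p}\E_{2\kappa B_{k,i}}(u)^{t/p}\\
&\lesssim\|\mu\|_B2^{-k\eps/2}\Theta(B)^{1-t/p}\E_{\Lambda B}(u)^{t/p}.
\end{align*}
Now sum over $k$ using Minkowski's inequality.
\end{proof}

\subsection{Localization}

The following is a variant of Whitney blending \cite{EB,Mur}. We stop the Whitney cover at a positive scale and take a weak limit. Long jumps are estimated by Lemma \ref{l.trace}. Write $G_r=\{x:d(x,G)<r\}$.

\begin{proposition}\label{p.loc}
Let $G$ be bounded and open, $0<r<\overline R$, and $0\le u\in\F'$. There is $h\in\F(G_r)$ with $0\le h\le u$, $h=u$ on $G$, and
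\[
\E(h)\lesssim Q:=\E_{G_r}(u)+\int_{G_r}\frac{u(x)^p}{W(x,r)}\dd m(x).
\]
\end{proposition}

We call $h$ a \emph{localization of $u$ to $(G,r)$}.

\begin{proof}
We may assume $G\ne\emptyset$. Put $L=9\kappa$ and fix $\tau=\sigma/(200L)$.

\emph{Step 1: a partition of unity.} For $0<\eta\le\tau r$, let $\rho(x)=\eta+\tau\min\{d(x,G),r\}$. This function is $\tau$-Lipschitz and at most $2\tau r$. Choose a maximal family of points $x_i$ for which the balls $B(x_i,\rho_i/4)$ are disjoint, where $\rho_i=\rho(x_i)$. The balls $B_i=B(x_i,\rho_i)$ cover $M$. On $LB_i$ we have $\rho_i/2\le\rho\le2\rho_i$, so the balls $LB_i$ have bounded overlap.

Take $\phi_i\in\cutoff(B_i,2B_i)$ with $\E(\phi_i)\lesssim\Theta(B_i)$, and set
\[
\psi_i:=1\wedge\sum_{k\le i}\phi_k-1\wedge\sum_{k<i}\phi_k .
\]
This function is unchanged if we keep only the boundedly many $k$ with $2B_k\cap2B_i\neq\emptyset$. Hence $0\le\psi_i\in\F(2B_i)$, $\E(\psi_i)\lesssim\Theta(B_i)$ and $\sum_i\psi_i=1$. Let $c_i=u_{B_i}$ if $d(x_i,G)<r/4$, and $c_i=0$ otherwise. The finite sum $h_\eta:=\sum_ic_i\psi_i$ belongs to $\F(G_r)$.

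\emph{Step 2: estimates on one ball.} Define
\[
a_i:=\begin{cases}\E_{LB_i}(u),&d(x_i,G)<r/8,\\
\E_{LB_i}(u)+W(B_i)^{-1}\int_{LB_i}u^p\dd m,&r/8\le d(x_i,G)<r/2,\\
0,&d(x_i,G)\ge r/2.\end{cases}
\]
In the first two cases $LB_i\subset G_r$, and in the second $\rho_i\asymp r$. Thus $\sum_ia_i\lesssim Q$.

Write $k\sim i$ if $2B_k$ meets $3B_i$. Then $\rho_k\asymp\rho_i$, $B_k\subset9B_i$ and $d(x_i,x_k)<r/8$. It follows that $\Theta(B_i)|c_k-c_i|^p\lesssim a_i$. In the first case this is \cn{PI} on $9B_i$. In the second, Jensen's inequality bounds $c_k$ and $c_i$ separately. In the third, $c_k=c_i=0$. Since $h_\eta-c_i=\sum_{k\sim i}(c_k-c_i)\psi_k$ on $3B_i$, we get
\begin{equation}\label{e.loc1}
\E_{3B_i}(h_\eta)\lesssim a_i .
\end{equation}
Put $u^*=u\one_{G_{r/4}}$. On $B_i$, the function $|h_\eta-u^*|$ is at most $|u-u_{B_i}|+C(a_i/\Theta(B_i))^{1/p}$ in the first two cases, and it vanishes in the third. By Lemma \ref{l.trace}, for admissible $\mu$,
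\begin{equation}\label{e.loc2}
\int_{B_i}|h_\eta-u^*|^p\dd\mu\lesssim\|\mu\|_{B_i}a_i .
\end{equation}

\emph{Step 3: the energy of $h_\eta$.} A pair with $d(x,y)<\rho(x)\vee\rho(y)$ lies in some $3B_i\times3B_i$. By \eqref{e.loc1}, these pairs and the local part contribute at most $CQ$. For the remaining pairs use
\[
|h_\eta(x)-h_\eta(y)|\le|h_\eta-u^*|(x)+|h_\eta-u^*|(y)+|u^*(x)-u^*(y)|.
\]
Since $\rho\ge\tau r/4$ off $G_{r/4}$, their contribution is at most a constant times
\[
\sum_i\int_{B_i}|h_\eta-u^*|^p\dd\nu_{\rho_i/2}+\E_{G_r}(u)+\int_{G_{r/4}}u^p\dd\nu_{\tau r/4}.
\]
The sum is $\lesssim Q$ by \eqref{e.nu} and \eqref{e.loc2}. For the last integral, cover $G_{r/4}$ by balls of radius $\tau r$ centered at a $\tau r$-separated subset, and apply \eqref{e.nu} and \eqref{e.trace}. Hence $\E(h_\eta)\lesssim Q$ uniformly in $\eta$.

\emph{Step 4: the limit.} By \eqref{e.loc2}, $\int_{B_i}|h_\eta-u^*|^p\dd m\lesssim W(B_i)a_i$, so $h_\eta$ is bounded in $L^p$. If $B_i$ meets $G$, then $\rho_i\le2\eta$. Thus $h_\eta\to u$ in $L^p(G)$ as $\eta\to0$. A weak limit point $h_0\in\F(G_r)$ therefore satisfies $h_0=u$ on $G$ and $\E(h_0)\lesssim Q$.

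Take $h=u\wedge(h_0)_+$. Locality gives $\E_{G_r}(h)\le\E_{G_r}(u)+\E_{G_r}(h_0)$. If $y\notin G_r$, then $|h(x)-h(y)|\le|h_0(x)-h_0(y)|$. So $\E(h)\lesssim Q$.
\end{proof}

\section{Proof of the weak elliptic Harnack inequality}\label{s.weak}

We prove a Caccioppoli inequality, a mean-value inequality and a logarithmic lemma. None of them uses \cn{CS}, which is derived at the end of the section.

\subsection{Caccioppoli inequality}

We combine localization to an annulus with Widman's hole filling \cite{Wid}.

\begin{proposition}\label{p.cac}
There is $\theta\in(0,1)$ with the following property. Let $u\in\F'$ be subharmonic in a small ball $B=B(x_0,r)$. Put $v=u_+$, $f=v^{p-1}$ and $B_t=B(x_0,t)$. If $0<t<t'\le r$ and $\rho=(t'-t)/4$, then
\[
\E_{B_t}(v)\le\theta\E_{B_{t'}}(v)+\frac{C(r/\rho)^{\beta_2}}{W(B)}\int_{B_{t'}}v^p\dd m+C\int_{B_{t'}}v\dd\mu_\rho^f .
\]
\end{proposition}

\begin{proof}
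Let $G=\{t+\rho<d(x_0,\cdot)<t+3\rho\}$, $I=B_{t+2\rho}$ and $O=B_{t+3\rho}$. Let $h$ be a localization of $v$ to $(G,\rho)$, and let $\zeta\in\F(O)$ be a localization of $v-h$ to $(I,\rho)$. As $v-h$ vanishes on $O\setminus I\subset G$, we have $\zeta=(v-h)\one_I$. So $g:=v-\zeta$ satisfies $0\le g\le v$, $g=h$ on $O$, and $g=v$ off $I$.

By convexity and subharmonicity, $\E(u)\le\E(u-\zeta)$. We claim that
\[
\E(v)-\E(g)\le\E(u)-\E(u-\zeta).
\]
The local parts of the two sides agree by locality. The jump integrands agree if $u(x),u(y)$ are both positive or both non-positive. If $u(x)>0\ge u(y)=-a$, then $v(x)^p-g(x)^p\le(v(x)+a)^p-(g(x)+a)^p$. This proves the claim, and so $\E(v)\le\E(g)$. Cancelling equal terms gives
\begin{align*}
\E_O(v)&\le\E_O(h)+2\int_{I\times O^c}\big(|g(x)-v(y)|^p-|v(x)-v(y)|^p\big)\dd j\\
&\le\E(h)+2p\int_Iv\dd\mu^f_\rho .
\end{align*}
In the last step we used $-\partial_a|a-b|^p\le pb^{p-1}$ for $a,b\ge0$.

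Since $G_\rho\subset B_{t'}\setminus B_t$, Proposition \ref{p.loc} gives
\[
\E(h)\le C_0\big(\E_{B_{t'}}(v)-\E_{B_t}(v)\big)+\frac{C(r/\rho)^{\beta_2}}{W(B)}\int_{B_{t'}}v^p\dd m .
\]
As $\E_{B_t}(v)\le\E_O(v)$, the assertion follows with $\theta=C_0/(1+C_0)$.
\end{proof}

\subsection{A mean-value inequality}

\begin{lemma}\label{l.MV}
Let $u\in\F'$ be subharmonic in a small ball $B$ of radius $r$, and let $f=u_+^{p-1}$. Suppose that $H,n>0$ and
\begin{equation}\label{e.H}
\|\mu^f_\rho\|_B\le(r/\rho)^nH^{p-1}\qquad(0<\rho\le r).
\end{equation}
Then for every $\tau\in(0,1)$,
\[
\esup_{\frac12B}u\le C_{\tau,n}[u_+]_B+\tau H .
\]
\end{lemma}

\begin{proof}
In this proof constants may depend on $\tau$ and $n$. We run De Giorgi's iteration with the admissible measure
\[
\pi:=\frac m{W(B)}+H^{1-p}\sum_{k\ge0}2^{-k(n+1)}\mu^f_{2^{-k}r}.
\]
It satisfies $\|\pi\|_B\lesssim1$, and $\mu^f_\rho\le(2r/\rho)^{n+1}H^{p-1}\pi$ for $\rho\le r$. Let $N=\max\{\beta_2,n+1\}$. For $a\ge0$ and $v=(u-a)_+$, Proposition \ref{p.cac} and Lemma \ref{l.iter}(1) give
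\begin{equation}\label{e.cac}
\E_{B_t}(v)\lesssim\Big(\frac r{t'-t}\Big)^N\int_{B_{t'}}(v^p+H^{p-1}v)\dd\pi\qquad(0<t<t'\le r).
\end{equation}

Let $l\ge\tau H$ and define
\[
r_k=\tfrac12(1+2^{-k})r,\qquad v_k=\big(u-(1-2^{-k})l\big)_+,\qquad X_k=\frac1{l^p\Theta(B)}\int_{B_{r_k}}v_k^p\dd\pi .
\]
On $\{v_{k+1}>0\}$ we have $v_k\ge2^{-k-1}l$. Therefore
\[
H^{p-1}v_{k+1}\lesssim2^{kp}v_k^p,\qquad\pi(B_{r_k}\cap\{v_{k+1}>0\})\lesssim2^{kp}\Theta(B)X_k .
\]
Let $h$ be a localization of $v_{k+1}$ to $(B_{r_{k+1}},(r_k-r_{k+1})/2)$. By \eqref{e.cac}, for some constant $b>1$,
\[
\frac{\E(h)}{\Theta(B)}+\fint_Bh^p\dd m\lesssim b^kl^pX_k .
\]
H\"older's inequality and \eqref{e.trace} with $t=p_*$ now give
\[
X_{k+1}\lesssim b^kX_k\,(2^{kp}X_k)^{1-p/p_*}.
\]
By Lemma \ref{l.iter}(2), $X_k\to0$ if $X_0$ is below a fixed constant. Since $X_0\lesssim l^{-p}[u_+]_B^p$, this holds for $l=C[u_+]_B+\tau H$ with $C$ large. As $\pi\ge m/W(B)$, we conclude that $u\le l$ a.e.\ on $\frac12B$.
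\end{proof}

\subsection{Logarithmic lemma}

The next estimate is the logarithmic lemma of \cite{DKP16} and \cite[Section 4.3]{CY}. We keep an additional non-negative term on the left, which is needed in Sections \ref{s.strong} and \ref{s.conv}.

\begin{lemma}\label{l.log}
Let $u\in\F'$ be non-negative and superharmonic in an open set $U$. Let $\lambda>0$, $w=\log(u_++\lambda)$ and $0\le h\in\F(U)\cap L^\infty$. Put $\mu^-(F):=\int_{F\times M}u_-(y)^{p-1}\dd j$. Then
\begin{multline*}
\int h^p\dd\GL w+\int(h(x)\wedge h(y))^p|w(x)-w(y)|^p\dd j\\
+\int_{U\times U^c}\frac{h(x)^pu_+(y)^{p-1}}{(u(x)+\lambda)^{p-1}}\dd j
\le C_p\Big(\E(h)+\lambda^{1-p}\int h^p\dd\mu^-\Big).
\end{multline*}
\end{lemma}

\begin{proof}
By (P2), $\varphi=h^p(u_++\lambda)^{1-p}\in\F(U)$, so $\E(u;\varphi)\ge0$. By (P3) and Young's inequality,
\begin{align*}
\GL{u;\varphi}(M)&=-(p-1)\int h^p\dd\GL w+p\int_Uh^{p-1}(u+\lambda)^{1-p}\dd\GL{u;h}\\
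&\le-\frac{p-1}2\int h^p\dd\GL w+C_p\E^{(L)}(h).
\end{align*}
On $U\times U$, bound the jump integrand by \eqref{e.A2} with $a=u(x)+\lambda$, $b=u(y)+\lambda$, $s=h(x)$ and $t=h(y)$. On $U\times U^c$, \eqref{e.A1} bounds it by
\[
h(x)^p\Big(2^p+2^p\lambda^{1-p}u_-(y)^{p-1}-\frac{2^{1-p}u_+(y)^{p-1}}{(u(x)+\lambda)^{p-1}}\Big),
\]
and $\int_{U\times U^c}h(x)^p\dd j\le\E(h)$. Adding these estimates and using the symmetry of $j$ proves the lemma.
\end{proof}

\begin{proposition}\label{p.low}
Let $B_R=B(x_0,R)$ be small, $r=R/(200\Lambda)$ and $B=B(x_0,r)$. Let $u\in\F'$ be non-negative and superharmonic in $B_R$. Let $\lambda>0$ satisfy $\lambda^{p-1}\ge\|\mu^-\|_{\frac14B_R}$, and put $w=\log(u_++\lambda)$. For every ball $D$ with center in $11B$ and radius at most $22r$,
\begin{equation}\label{e.bmo}
\E_{\Lambda D}(w)\lesssim\Theta(D),\qquad[w-w_D]_D\lesssim1 .
\end{equation}
Moreover,
\begin{equation}\label{e.low}
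e^{w_B}\lesssim\einf_{\frac12B}u+\lambda .
\end{equation}
\end{proposition}

\begin{proof}
Apply Lemma \ref{l.log} with $U=B_R$ and with $h\in\cutoff(\Lambda D,2\Lambda D)$ given by \capu. Since $\mu^-(2\Lambda D)\lesssim\lambda^{p-1}\Theta(D)$, this gives the first bound in \eqref{e.bmo}. Lemma \ref{l.trace} gives the second.

Let $a=e^{w_B-L}$, where $L\ge1$ is a constant chosen below. If $a\le\lambda$, then \eqref{e.low} holds. Otherwise consider the subharmonic function $v=a-\lambda-u$. Since $v_+\le a+u_-$, \eqref{e.nu} shows that $v$ satisfies \eqref{e.H} with $n=\beta_2$ and $H=Ca$. At points of $B$ where $v>0$ we have $w<w_B-L$. Hence $v_+\le a|w-w_B|/L$ on $B$, and $[v_+]_B\lesssim a/L$. By Lemma \ref{l.MV},
\[
\esup_{\frac12B}v\le Ca(C_\tau/L+\tau).
\]
Choose $\tau$ small and then $L$ large, so that the right side is at most $a/2$. Then $u+\lambda\ge a/2$ on $\frac12B$.
\end{proof}

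\begin{proof}[Proof of \cn{wEH} in \eqref{e.weak}]
We use the John--Nirenberg inequality for doubling measures \cite[Theorem 3.20]{BB}. It implies that if $\fint_D|w-w_D|\dd m\le K$ for all balls $D\subset11B$, then $\fint_Be^{c|w-w_B|/K}\dd m\le C$, where $c,C$ depend only on the doubling constant. Every such $D$ coincides with a ball of radius at most $22r$. So \eqref{e.bmo} and \eqref{e.low} give, for some $q\in(0,1)$,
\[
\Big(\fint_{\frac12B}u^q\dd m\Big)^{1/q}\lesssim e^{w_B}\lesssim\einf_{\frac12B}u+\lambda .
\]
Let $\lambda^{p-1}$ decrease to $\|\mu^-\|_{\frac14B_R}$, and note that
\begin{equation}\label{e.tailcmp}
\|\mu^-\|_{\frac14B_R}\lesssim W(B_R)\,T_{\frac12B_R,B_R}(u_-)^{p-1}.
\end{equation}
This is \cn{wEH} for the inner radius $\delta R$, where $\delta=1/(400\Lambda)$. For an inner radius $r'<\delta R$, replace $R$ by $r'/\delta$. This does not increase the tail, because $u_-=0$ on $B_R$.
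\end{proof}

\subsection{Cutoff Sobolev inequality}

We follow Eriksson-Bique \cite{EB} in testing an equilibrium potential against two localizations.

\begin{proof}[Proof of \cn{CS} in \eqref{e.weak}]
Write $B_t=B(x_0,t)$ and $\Omega=B_{R+2r}$. By reflexivity, $\E$ has a minimizer $\phi$ on $\cutoff(B_R,B_{R+r})$. Comparison with $(\phi+tv)\wedge1$ and $(\phi-tv)_+$, for $v\ge0$, shows that $\phi$ is superharmonic in $U_1=B_{R+r}$ and that $1-\phi$ is superharmonic in $U_2=\{R<d(x_0,\cdot)<R+2r\}$. Apply Lemma \ref{l.log} to these two functions with $\lambda=1$, and use $h(x)\le h(x)\wedge h(y)+|h(x)-h(y)|$. We obtain
\[
\int h^p\dd\Gamma_M\langle\phi\rangle\lesssim\E(h)\qquad\text{for }0\le h\in\F(U_i)\cap L^\infty,\ i=1,2.
\]
Given $u\in\F'\cap L^\infty$, localize $|u|$ to $(B_{R+r/2},r/4)$ and to $(\{R+r/4<d(x_0,\cdot)<R+3r/2\},r/4)$. The resulting $h_i\in\F(U_i)$ satisfy $|u|=h_1\vee h_2$ on $V=B_{R+3r/2}$. Thus
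\[
\int_V|u|^p\dd\Gamma_M\langle\phi\rangle\lesssim\E_\Omega(u)+\int_\Omega\frac{|u(x)|^p}{W(x,r)}\dd m(x).
\]
For $x\in\Omega\setminus V$ only jumps to points $y\in U_1\subset V$ contribute. For these pairs,
\[
|u(x)|^p|\phi(x)-\phi(y)|^p\lesssim|u(y)|^p|\phi(x)-\phi(y)|^p+|u(x)-u(y)|^p,
\]
so the same bound holds by the symmetry of $j$.
\end{proof}

\section{Proof of the strong elliptic Harnack inequality}\label{s.strong}

Now assume \cn{PI}, \capu{} and \cn{AJS}. By Lemma \ref{l.rel}(2), the results above apply.

\subsection{Tail estimate}

\begin{lemma}\label{l.tail}
For a small ball $D$ of radius $s$, Borel $f\ge0$ and $0<\rho\le s$,
\[
\|\mu^f_\rho\|_D\lesssim\Big(\frac s\rho\Big)^{d_2+\eps}\frac{\mu^f_{\rho'}(2D)}{\Theta(D)},\qquad\text{where }\rho'=\frac\rho{2A}.
\]
\end{lemma}

\begin{proof}
Let $z\in D$ and $t\le\rho'$. If $x\in B(z,t)$ and $d(x,y)\ge\rho$, then $y\notin B(z,A\rho')$. So \cn{AJS} gives
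\[
\frac{\mu^f_\rho(B(z,t))}{\Theta(z,t)}\lesssim\frac{(t/\rho')^\eps}{\Theta(z,\rho')}\int_{B(z,\rho')\times B(z,A\rho')^c}f(y)\dd j\le\Big(\frac t{\rho'}\Big)^\eps\frac{\mu^f_{\rho'}(2D)}{\Theta(z,\rho')}.
\]
For $\rho'<t\le s$ use $\mu^f_\rho(B(z,t))\le\mu^f_{\rho'}(2D)$. In both cases \eqref{e.Theta} finishes the proof.
\end{proof}

\subsection{From the tail estimate to (sEH)}

\begin{proof}[Proof of \eqref{e.strong}]
Keep the notation of Proposition \ref{p.low}, with $u$ harmonic in $B_R$. Put $f=u_+^{p-1}$ and $n=d_2+\eps+\beta_2$. Let $D=B(z,s)$ with $z\in B$ and $s\le r$.

We first show that $u$ is bounded on $B$. Since $f(y)\lesssim1+|u(x)|^p+|u(x)-u(y)|^p$, \eqref{e.nu} and \eqref{e.trace} give $\mu^f_\rho(2D)\le C(u,D)(s/\rho)^{\beta_2}$ for $\rho\le s$. By Lemma \ref{l.tail}, \eqref{e.H} holds on $D$ with some finite $H$. So $u$ is bounded on $\frac12D$ by Lemma \ref{l.MV}, and finitely many such balls cover $B$.

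Now suppose $4D\subset B$ and put $S=\esup_{4D}u+\lambda$. Lemma \ref{l.log}, with $U=4D$ and $h\in\cutoff(2D,4D)$ from \capu, yields
\[
\int_{2D\times(4D)^c}f(y)\dd j\lesssim S^{p-1}\Theta(D).
\]
On $4D$ we have $f\le S^{p-1}$. With \eqref{e.nu}, this gives $\mu^f_\rho(2D)\lesssim(s/\rho)^{\beta_2}S^{p-1}\Theta(D)$. So \eqref{e.H} holds on $D$ with $H=CS$.

For $L\ge1$ put $v=u+\lambda-e^{w_D+L}$. Since $w\ge\log\lambda$, we have $v_+\le u_+$ on $M$. Also $v_+\le S|w-w_D|/L$ on $D$. Lemma \ref{l.MV} and \eqref{e.bmo} give $\esup_{\frac12D}v\le CS(C_\tau/L+\tau)$. Choosing $\tau$ and then $L$, we get
\begin{equation}\label{e.half}
\esup_{\frac12D}(u+\lambda)\le\tfrac12\esup_{4D}(u+\lambda)+Ce^{w_D}.
\end{equation}

Applying \eqref{e.bmo} to $D,2D,4D,\dots$ gives $|w_D-w_B|\lesssim1+\log(r/s)$. Hence $e^{w_D}\lesssim(r/s)^Ne^{w_B}$ for a structural $N$. Let $F(t)=\esup_{B(x_0,t)}(u+\lambda)$. For $r/2\le t<t'\le r$, use \eqref{e.half} with $z\in B(x_0,t)$ and $s=(t'-t)/4$ to obtain
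\[
F(t)\le\tfrac12F(t')+C\Big(\frac r{t'-t}\Big)^Ne^{w_B}.
\]
By Lemma \ref{l.iter}(1) and \eqref{e.low},
\[
\esup_{\frac12B}u\lesssim e^{w_B}\lesssim\einf_{\frac12B}u+\lambda .
\]
We conclude by \eqref{e.tailcmp}, as for \cn{wEH}.
\end{proof}

\section{Consequences of the Harnack inequalities}\label{s.conv}

In this section we prove Theorem \ref{t.char}. We assume \cn{ATJ}, but no longer \cn{PI}.

Let $U$ be bounded and open, and let $g\in\F'$ satisfy $0\le g\le a$. By reflexivity, $\E$ has a minimizer on $\{h\in\F':h-g\in\F(U),\ 0\le h\le a\}$. Truncation does not increase energy, so this function also minimizes $\E$ on $g+\F(U)$. It is therefore harmonic in $U$. We call it a \emph{harmonic replacement} of $g$ in $U$.

\subsection{Poincar\'e inequality}

As in \cite{EK,Y2}, we compare a function with its harmonic replacement. Those papers first prove a Faber--Krahn inequality. We avoid that step by measuring level sets with capacity.

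\begin{proposition}\label{p.PI}
Assume \cn{ATJ}, \capl, and either \cn{wEH} or \cn{EHI}. Then \cn{PI} holds.
\end{proposition}

\begin{proof}
We may assume $A_0:=1/\delta\ge2$. Suppose that $0\le h\le1$ on $M$ and that $h$ is harmonic in a small ball $A_0B$. One of $h$ and $1-h$ is at least $\frac12$ on half of $B$ in measure. Either Harnack inequality then gives a constant $c>0$ with
\begin{equation}\label{e.osc}
h\ge c\text{ on }B\qquad\text{or}\qquad h\le1-c\text{ on }B .
\end{equation}

\emph{Step 1.} Let $g\in\F'$ with $0\le g\le1$, and let $G_0,G_1\subset B$ be open sets with $g=i$ on $G_i$. Put $U=A_0B$. We claim that, if $K\ge2$ and $KU$ is small, then
\begin{equation}\label{e.min}
\min_{i=0,1}\Capa(G_i,U)\le C_1\big(\E_{KU}(g)+K^{-\eps}\Theta(B)\big),
\end{equation}
with $C_1$ independent of $K$. Let $h$ be a harmonic replacement of $g$ in $U$, and write
\[
\widetilde\E(v)=\GL v(U)+\int_{M^2\setminus(U^c)^2}|v(x)-v(y)|^p\dd j .
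\]
As $h=g$ off $U$, we have $\widetilde\E(h)\le\widetilde\E(g)$. Hence
\[
\E(g-h)=\widetilde\E(g-h)\le2^p\widetilde\E(g)\le2^p\big(\E_{KU}(g)+2j(U\times(KU)^c)\big).
\]
By \eqref{e.osc}, $|g-h|\ge c$ on $G_0$ or on $G_1$. Together with \cn{ATJ}, this proves \eqref{e.min}.

\emph{Step 2.} Let $\gamma>0$ be a small constant, fixed below, and choose $K$ with $C_1K^{-\eps}\le\gamma/2$. Fix $u\in\F\cap C_c(M)$ and define
\begin{align*}
a(B)&=\sup\{t:\Capa(B\cap\{u<t\},A_0B)\le\gamma\Theta(B)\},\\
b(B)&=\inf\{t:\Capa(B\cap\{u>t\},A_0B)\le\gamma\Theta(B)\},\\
e(B)&=\big(\E_{KA_0B}(u)/\Theta(B)\big)^{1/p}.
\end{align*}
For small $\gamma$, \capl{} shows that $a(B)$ and $b(B)$ lie in $[\inf_Bu,\sup_Bu]$. If $a(B)<t_0<t_1<b(B)$, apply \eqref{e.min} with
\[
g=1\wedge\frac{(u-t_0)_+}{t_1-t_0},\qquad G_0=B\cap\{u<t_0\},\qquad G_1=B\cap\{u>t_1\}.
\]
Both capacities exceed $\gamma\Theta(B)$, so $(t_1-t_0)^p\le2C_1\gamma^{-1}e(B)^p$. Thus
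\begin{equation}\label{e.ab}
b(B)-a(B)\le C_\gamma e(B).
\end{equation}

\emph{Step 3.} Let $B'\subset B$ have half the radius of $B$, with $A_0B'\subset A_0B$. For $\eta>0$, consider the four open sets
\[
D\cap\{u<a(D)-\eta\},\qquad D\cap\{u>b(D)+\eta\},\qquad D\in\{B,B'\}.
\]
Adding cutoff functions shows that their union has capacity at most $C\gamma\Theta(B)$ relative to $A_0B$. On the other hand,
\[
\Capa(B',A_0B)\ge\Capa(B',4A_0B')\gtrsim\Theta(B).
\]
Fix $\gamma$ so small that the four sets cannot cover $B'$. At a point $y\in B'$ outside them, \eqref{e.ab} gives $|u(y)-a(D)|\le C_\gamma e(D)+\eta$ for both choices of $D$. Letting $\eta\to0$,
\begin{equation}\label{e.chain}
|a(B)-a(B')|\lesssim e(B)+e(B').
\end{equation}

\emph{Step 4.} Let $B$ have radius $r$ and let $x\in B$. Apply \eqref{e.chain} along $2B\supset B(x,r)\supset B(x,r/2)\supset\cdots$. By continuity $a(B(x,2^{-k}r))\to u(x)$, so
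\[
|u(x)-a(2B)|\lesssim e(2B)+\sum_{k\ge0}e(B(x,2^{-k}r)).
\]
Covering $B$ by balls of radius $2^{-k}r$ with separated centers gives
\[
\int_Be(B(x,2^{-k}r))^p\dd m(x)\lesssim2^{-k\beta_1}W(B)\E_{2KA_0B}(u).
\]
By Minkowski's inequality, $\int_B|u-a(2B)|^p\dd m\lesssim W(B)\E_{2KA_0B}(u)$ for all sufficiently small balls. This is \cn{PI} with a large enough $\kappa$.
\end{proof}

\subsection{Averaged jumping smoothness}

\begin{proposition}\label{p.AJS}
Conditions \cn{ATJ}, \capu, \capl{} and \cn{EHI} imply \cn{AJS}.
\end{proposition}

\begin{proof}
By Proposition \ref{p.PI}, \cn{PI} holds, so Sections \ref{s.func} and \ref{s.weak} apply. Fix $x_0$, a small $R$, and $0\le g\in\F\cap C_c(M)$ vanishing on $B(x_0,2R)$. Write $B_s=B(x_0,s)$ and
\[
c(s):=\frac1{\Theta(B_s)}\int_{B_s\times M}g(y)^{p-1}\dd j\qquad(0<s\le R).
\]
This is finite by \cn{ATJ}. We shall find a structural constant $K_1$ such that
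\begin{equation}\label{e.claim}
\text{for each }r\le R\text{ there is }s\in[r/K_1,r/2]\text{ with }c(s)\le\tfrac12c(r).
\end{equation}
We may assume $c(r)>0$. Let $u\ge0$ be a harmonic replacement of $g$ in $U=B_r$.

\emph{Step 1: an upper bound for $u$.} Put $t=\einf_{\delta U}u$ and $v=(u-g)\wedge t=(u\wedge t)\one_U\in\F(U)$. The local part of $\E(u;v)$ equals $\E^{(L)}(v)$. On $U\times U$ the jump integrand is at least $|v(x)-v(y)|^p$. On $U\times U^c$ it is at least $2^{1-p}v(x)^p-2^ptg(y)^{p-1}$, by \eqref{e.A1}. Since $\E(u;v)=0$,
\[
t^p\Capa(\delta U,U)\le\E(v)\lesssim t\,c(r)\Theta(U).
\]
So $t^{p-1}\lesssim c(r)$ by \capl, and \cn{EHI} gives
\[
0\le u\le S:=Cc(r)^{1/(p-1)}\quad\text{on }\delta U .
\]

\emph{Step 2: choice of a scale.} Let $K\ge800\Lambda$ be a large integer. Implicit constants in this step and the next do not depend on $K$. Put $r_k=K^{-k}\delta r$ and $l_k=\einf_{B_{r_k}}u$. The $l_k$ are non-decreasing and lie in $[0,S]$, so $l_{k+1}-l_k\le S/K$ for some $0\le k<K$. Set
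\[
V=B_{r_k},\qquad s=2r_{k+1},\qquad B=B_s,\qquad u'=u-l_k .
\]
Then $u'$ is harmonic in $V$, $0\le u'\le S$ there, and $u'_-\le S\one_{V^c}$. By \cn{ATJ}, the measure $\mu^-$ associated with $u'$ satisfies $\|\mu^-\|_{50\Lambda B}\lesssim K^{-\eps}S^{p-1}$. Hence Proposition \ref{p.low} applies to $u'$ on $200\Lambda B\subset V$ with
\[
\lambda=CK^{-\min\{1,\,\eps/(p-1)\}}S .
\]
We may assume $S/K\le\lambda<S$. Since $\einf_{\frac12B}u'\le S/K$, \eqref{e.low} and \eqref{e.bmo} show that the bounded function $\psi:=1+\log(1+u'_+/\lambda)$ satisfies
\[
\psi_B\lesssim1,\qquad[\psi]_{2B}\lesssim1,\qquad\E_{2B}(\psi)\lesssim\Theta(B).
\]

\emph{Step 3: decay.} Let $h$ be a localization of $\psi$ to $(B,s)$. Then $\E(h)\lesssim\Theta(B)$ and $\int h^p\dd\mu^-\lesssim\lambda^{p-1}\Theta(B)$. Lemma \ref{l.log} for $u'$ on $V$ gives
\[
\int_{B\times V^c}\frac{\psi(x)^p}{(u'(x)+\lambda)^{p-1}}\,u'_+(y)^{p-1}\dd j\lesssim\Theta(B).
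\]
For $x\in B$, distinguish whether or not $u'(x)+\lambda\le\sqrt{\lambda S}$. This gives
\[
\frac{\psi(x)^p}{(u'(x)+\lambda)^{p-1}}\ge S^{1-p}\min\Big\{\Big(\frac S\lambda\Big)^{\frac{p-1}2},\ 2^{1-p}\Big(\frac12\log\frac S\lambda\Big)^p\Big\}=:\frac{S^{1-p}}{\omega(K)},
\]
where $\omega(K)\to0$ as $K\to\infty$. Since $g\le(u'_++S)\one_{V^c}$, these two estimates and \cn{ATJ} yield
\[
c(s)\lesssim(\omega(K)+K^{-\eps})S^{p-1}\lesssim(\omega(K)+K^{-\eps})c(r).
\]
Taking $K$ large proves \eqref{e.claim}, with $K_1=K^K/\delta$.

\emph{Step 4: iteration.} By \eqref{e.claim} there are radii $s_0=R$ and $s_{i+1}\in[s_i/K_1,s_i/2]$ with $c(s_i)\le2^{-i}c(R)$. By \eqref{e.Theta}, $c(s)\lesssim c(s_i)$ for $s_{i+1}<s\le s_i$. Therefore
\[
c(s)\lesssim(s/R)^{\eps'}c(R)\qquad(0<s\le R),\qquad\eps'=\frac{\log2}{\log K_1}.
\]
Finally, let $f\ge0$ be continuous with compact support in $O=\{d(x_0,\cdot)>2R\}$. Choose $g_n\in\F\cap C_c(M)$ uniformly within $1/n$ of $f^{1/(p-1)}$, and apply the last estimate to $g=(g_n-1/n)_+$. The measures $j(B_s\times\cdot)$ and $j(B_R\times\cdot)$ are finite on $O$, so the estimate holds with $f$ in place of $g^{p-1}$. It then holds for indicators of Borel subsets of $O$. This is \cn{AJS} with $A=3$.
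\end{proof}

\begin{proof}[Proof of Theorem \ref{t.char}]
The implications from left to right follow from Theorem \ref{t.main} and Lemma \ref{l.rel}(3), and \cn{sEH} contains \cn{EHI}. Conversely, \capl{} gives \cn{RVD} by Lemma \ref{l.rel}(3). Together with \cn{wEH} or \cn{EHI}, it gives \cn{PI} by Proposition \ref{p.PI}. Together with \cn{EHI}, it gives \cn{AJS} by Proposition \ref{p.AJS}.
\end{proof}

\section{Examples}\label{s.ex}

If $\beta_1>d_2$, then $\Theta(x,r)/\Theta(x,s)\lesssim(s/r)^{\beta_1-d_2}$ for $s\le r$, and every jump measure satisfies \cn{AJS}. In that case \cn{PI} and \capu{} alone imply \cn{sEH}. We turn to examples in which the jump measure matters.

\subsection{Euclidean space}

\begin{proof}[Proof of Corollary \ref{c.axes}]
Put $\beta=sp$ and $W(x,r)=r^\beta$, and give $\mathbb R^n$ the maximum norm. The form is a purely nonlocal $p$-energy form by \cite[Proposition 6.1]{CY}. Condition \cn{TJ} is immediate, and Lipschitz cutoff functions give \capu. Joining two points of a cube by changing one coordinate at a time gives \cn{PI}. By Theorem \ref{t.char}, it remains to decide \cn{AJS}.

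Let $t\le r$ and $Z_i(t)=\{y:|y_k-x_k|<t\text{ for }k\ne i\}$. For $E\subset B(x,2r)^c$,
\[
j(B(x,t)\times E)\asymp t\sum_{i=1}^n\int_{E\cap Z_i(t)}|y-x|^{-1-\beta}\dd y .
\]
Hence $j(B(x,t)\times E)\lesssim(t/r)\,j(B(x,r)\times E)$, and the two sides are comparable for $E=Z_1(t)\setminus B(x,Ar)$. Since $\Theta(x,t)\asymp t^{n-\beta}$, the best exponent in \cn{AJS} is $\beta+1-n$. It is positive exactly when $sp>n-1$.
\end{proof}

Here $j$ is singular, so \cn{UJS} fails. If we add $\int|\nabla u|^p\dd x$ to the form and take $W(x,r)=r^p$ and $\overline R=1$, the same computation shows that the mixed form satisfies \cn{sEH} exactly when $p>n-1$.

\subsection{The tail condition cannot be omitted}\label{ss.tail}

Let $M=\{0,1\}^{\mathbb N}$ carry the uniform measure and the metric $d(x,y)=2^{-n}$, where $n$ is the length of the common initial segment. Then \cn{VD} and \cn{RVD} hold with $\overline R=1$. Fix $o\in M$ and $0<\beta<1$, and let $W(x,r)=r^\beta$. The sets $\Sigma_n=\{d(\cdot,o)=2^{-n}\}$, $n\ge0$, are balls of measure $2^{-n-1}$. Define
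\[
J_0(x,y)=d(x,y)^{-1-\beta},\qquad J_1=\sum_{n\ge1}2^{n\beta}\big(\one_{\Sigma_n\times\Sigma_0}+\one_{\Sigma_0\times\Sigma_n}\big).
\]
Consider the jump form with a symmetric density $J\le J_0+J_1$. As $\int J_1(x,y)\dd m(y)\lesssim d(x,o)^{-\beta}$, a ball $B$ of radius $r$ satisfies $\E(\one_B)\lesssim r^{1-\beta}$. Taking for $\F$ the closure of the locally constant functions, we obtain a purely nonlocal $p$-energy form satisfying \capu.

\begin{proposition}
\textup{(1)} For $J=J_0+J_1$, \cn{PI} holds and \cn{wEH} fails.

\textup{(2)} For $J=J_0\sum_{n\ge0}\one_{\Sigma_n\times\Sigma_n}+J_1$, \cn{sEH} and \capl{} hold and \cn{PI} fails.
\end{proposition}

\begin{proof}
(1) Since $J\ge J_0$, Jensen's inequality gives \cn{PI}. For $0<t<1$, the series $u=\sum_{n\ge1}t^n\one_{\Sigma_n}$ converges in $\F$. For $x\in\Sigma_n$ with $n\ge1$,
\[
\int\Phi(u(x)-u(y))J(x,y)\dd m(y)\ge2^{n\beta-1}t^{n(p-1)}\Big(1-\sum_{i\ge1}2^{-i\beta}(t^{-i}-1)^{p-1}\Big).
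\]
This is non-negative if $t$ is close to $1$. Also $|u(x)-u(y)|^{p-1}$ is $j$-integrable, because $\sum_n\E(\one_{\Sigma_n})<\infty$. So $u$ is superharmonic in $M\setminus\Sigma_0$. It is non-negative on $M$ and positive a.e.\ near $o$, but its essential infimum on every ball centered at $o$ is zero.

(2) Let $B$ be a small ball. Either $o\in B$, or $B\subset\Sigma_n$ for some $n$. In both cases $J(x,y)=k(x)k'(y)$ on $B\times B^c$, with $k>0$ a.e.\ and $k'\ge0$ bounded and not a.e.\ zero. Let $u$ be harmonic in $B$, and let $c$ be the unique solution of $\int_{B^c}\Phi(c-u(y))k'(y)\dd m(y)=0$. Testing with $(1\wedge(u-c)_\pm)\one_B$ shows that $u=c$ on $B$. So \cn{sEH} holds.

For \capl, let $B=B(x,r)$ and use $\Capa(B,AB)\ge j(B\times(AB)^c)$. If $d(x,o)>4Ar$, the points at distance in $[Ar,2Ar)$ from $x$ lie in the same $\Sigma_n$ as $B$, and jumps to them contribute at least $c\,r(Ar)^{-\beta}$. Otherwise $d(\cdot,o)\le4Ar$ on $B$, and for small $r$ the jumps to $\Sigma_0$ contribute at least as much.

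Finally, let $u=\one_{\Sigma_n}$ and $B=B(o,2^{1-n})$. For any $\kappa$, we have $\E_{\kappa B}(u)=0$ when $n$ is large, although $u$ is not constant on $B$.
\end{proof}

\appendix
\section{Useful inequalities}\label{s.app}

\begin{lemma}
For $a\ge0$ and $b\in\mathbb R$,
\begin{equation}\label{e.A1}
\Phi(a-b)\le2^p(a^{p-1}+b_-^{p-1})-2^{1-p}b_+^{p-1}.
\end{equation}
For $a,b>0$ and $s,t\ge0$,
\begin{equation}\label{e.A2}
\Phi(a-b)\big(s^pa^{1-p}-t^pb^{1-p}\big)\le-c_p(s\wedge t)^p|\log(a/b)|^p+C_p|s-t|^p .
\end{equation}
\end{lemma}

\begin{proof}
If $b\ge2a$, then $\Phi(a-b)\le-(b/2)^{p-1}$. Otherwise $2^{1-p}b_+^{p-1}\le a^{p-1}$ and $\Phi(a-b)\le(a+b_-)^{p-1}$. This proves \eqref{e.A1}.

For \eqref{e.A2} we may assume by symmetry that $z=b/a<1$. The left side equals
\[
(1-z)^{p-1}(s^p-t^p)-G(z)t^p,\qquad G(z):=(1-z)^{p-1}(z^{1-p}-1).
\]
The behavior of $G$ at $0$ and $1$ shows that $G(z)\ge c|\log z|^p\ge c(1-z)^p$. Since $s^p-t^p\le C(t^{p-1}|s-t|+|s-t|^p)$, Young's inequality bounds the first term by $\frac12G(z)t^p+C|s-t|^p$.
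\end{proof}

\begin{lemma}[{\cite[Lemmas 6.1 and 7.1]{Giu}}]\label{l.iter}
\textup{(1)} Let $F\ge0$ be bounded on $[t_0,t_1]$, and let $0\le\theta<1$ and $N>0$. If $F(t)\le\theta F(t')+Q(t'-t)^{-N}$ whenever $t_0\le t<t'\le t_1$, then $F(t_0)\le C(\theta,N)Q(t_1-t_0)^{-N}$.

\textup{(2)} Let $X_k\ge0$ satisfy $X_{k+1}\le Cb^kX_k^{1+\alpha}$, where $b>1$ and $\alpha>0$. If $X_0\le C^{-1/\alpha}b^{-1/\alpha^2}$, then $X_k\to0$.
\end{lemma}

\end{document}
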